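# The exact sample size at which the Ising maximum likelihood estimator exists

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ising model on $p$ binary variables has $p(p+1)/2$ parameters, and its maximum likelihood estimator (MLE) never exists with $p$ or fewer observations. We prove that it exists with probability tending to one with $p+1$ observations. This holds for uniform data and throughout the high-temperature phase of a class of mean-field models. Equivalently, $N$ random vertices of the cut polytope of $K_N$ lie, with high probability, on no common facet, although any $N-1$ vertices do. We also give a sufficient sample size for every hierarchical log-linear model, and show that the threshold for interactions of order $k\ge3$ is $p^{k-1+o(1)}$.

## 1. Introduction

A log-linear model on a finite set consists of the distributions proportional to $e^f$, where $f$ ranges over a linear space $\mathcal L$ containing the constants. The classical criterion of Haberman [12] and Barndorff-Nielsen [2], in the form given in [5, Theorem 2.2], is:

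> $(\star)$ The MLE exists if and only if the only nonnegative $f\in\mathcal L$ that vanishes on the sample is $f=0$.

In the *order-$k$ model* on $\{\pm1\}^p$, the space $\mathcal L$ consists of the polynomials of degree at most $k$. The case $k=2$, with all main effects and two-way interactions, is the *Ising model*.

Eck and Geyer [9] compute the MLE in the completion of the family when $(\star)$ fails. They note that failure becomes more common as the dimension grows. They also cite the objection of Candès and Sur [7] that geometric criteria do not say when to expect the MLE to exist. This paper addresses that question for log-linear models.

### Previous results

- **Given data.** Existence can be tested for a particular table [9, 10, 11]. Wang, Rauh and Massam [21] report that the exact methods become infeasible beyond about 16 binary variables, and they develop approximations.
- **Logistic regression.** The phase transition was found by Cover [8] in the null case and by Candès and Sur [7] for Gaussian designs with signal.
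- **Log-linear models, random samples.** Bogdan, Bosy and Skalski [5] found sharp thresholds for uniform samples at the two ends of the hierarchy. They are $\log_2p$ for $k=1$ and the coupon-collector threshold for $k=p$. For fixed $k\ge2$, the standard Vapnik–Chervonenkis (VC) argument gives existence with $O(p^k)$ observations.
- **Log-linear models, designed samples.** Skalski and Stroiński [18] constructed a set of $p+1$ points for which the Ising MLE exists, and conjectured that no smaller set works. For order $k$ they constructed a set of $O(p^{\lfloor k/2\rfloor})$ points.

I know of no earlier determination of the threshold for random samples for any fixed $k\ge2$.

### New results

**Theorem 1 (exact threshold).** *Fix $\beta<1$ and $b_0<\infty$. Let $J$ be a positive semidefinite $p\times p$ matrix with $\|J\|\le\beta$ and $\max_jJ_{jj}\le b_0/p$. Let $x_1,x_2,\dots$ be independent with law $P_J(x)\propto\exp(x^TJx/2)$ on $\{\pm1\}^p$. With probability $1-O(p^{-1/100})$, the MLE in the full Ising model exists for $x_1,\dots,x_n$ if and only if $n\ge p+1$.*

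The choice $J=0$ is the uniform distribution. The choice $J=(\beta/p)\mathbf 1\mathbf 1^T$ is the Curie–Weiss model at any temperature above the critical one. The transition takes place at a single observation, and its location does not depend on $J$. Existence for $n\ge p+1$ passes to the Ising model on every graph, since these are submodels.

The "only if" part is elementary. Any $p$ points are zeros of a nonzero affine function, and its square violates $(\star)$. This already proves the conjecture of [18].

The substance is the "if" part. It says that the Ising MLE exists as soon as the Gaussian MLE does, that is, as soon as the sample covariance matrix is nonsingular. No such implication holds for all samples. For example, take the point $\mathbf 1$ and its $p$ neighbours. Their covariance is nonsingular, but $(1-x^{(1)})(1-x^{(2)})$, formed from the first two coordinates, vanishes at all of them.

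For uniform data, Theorem 1 also determines the MLE in the completion at all but boundedly many sample sizes. Kahn, Komlós and Szemerédi [13], extending Odlyzko [16], proved the following for an absolute constant $C$. With high probability, $N-C$ random vectors in $\{\pm1\}^N$ are linearly independent and span no sign vectors other than themselves and their negatives. Hence, for $n\le p-C$, the empirical distribution is the only distribution with the sample's first and second moments. So the MLE in the completion is the empirical distribution for $n\le p-C$, and it charges all $2^p$ cells for $n\ge p+1$.

Two simpler theorems cover other models and other sampling distributions.

**Theorem 2 (all hierarchical models).** *Consider a hierarchical log-linear model on $p$ finite-valued variables, with interactions of order at most $k$. Order the variables, and assign each free parameter to the last variable of its interaction term. Suppose that each variable receives at most $D$ parameters. Suppose also that, under the sampling distribution, each level of each variable has probability at least $\lambda$ given the earlier variables. Then the MLE from $n$ independent observations exists with probability at least $1-\alpha$ if*
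$$n\ge C\lambda^{-k}\big(D\log(2\lambda^{-k})+\log(p/\alpha)\big),$$
*where $C$ is an absolute constant.*

Thus it suffices to count parameters per variable. In particular, for fixed $\lambda$ the Ising threshold is $\Theta(p)$ under every such sampling distribution.

**Theorem 3 (higher order).** *Fix $k\ge3$ and take uniform samples. With probability tending to one, the MLE in the order-$k$ model exists if $n\ge C_kp^{k-1}$, and does not exist if $n\le c_kp^{k-1}/(\log p)^k$.*

Squares of polynomials obstruct existence only up to $n\asymp p^{\lfloor k/2\rfloor}$. Theorem 3 shows that this obstruction, which is exact for $k=2$, has the wrong order for every $k\ge3$.

### Idea of the proof of Theorem 1

We exclude all functions $f$ in $(\star)$ at once. In coordinates where the sample is an orthogonal basis, such an $f$ is a traceless quadratic form. We construct one measure $\nu$, concentrated very near vertices of the cube, with the following property. Every normalized traceless form orthogonal to the trivial ones has

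- mean $O(n^{-0.49})$,
- second moment $2+o(1)$,
- seventh moment $O(n^{2.01})$.

By Hölder's inequality, such a form cannot be nonnegative.

The measure is analysed by a second moment computation in which each variable acts as one random constraint, as in the symmetric perceptron [1]. The key step is Proposition 9. It shows that, to the accuracy needed, the moment tensors of $\nu$ are determined by the constraints taken at most two at a time.

## 2. Reduction to a random matrix

In Sections 2–5, $n=p+1$ is large and $L=\log n$. We write $\tilde O(x)$ for $O(L^Cx)$ and "poly" for $n^{O(1)}$. A quantity is *negligible* if it is $O(n^{-C})$ for every $C$. Constants may depend on $\beta$, $b_0$ and the constant $K_0$ below. The Euclidean, operator and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$.

**Theorem 4.** *Let $X$ be an $n\times n$ matrix with independent $\pm1$ entries whose means satisfy $|m_{ji}|\le L/\sqrt n$ and $\sum m_{ji}^2\le K_0n$. With probability $1-O(n^{-1/100})$, every quadratic form that is nonnegative on $\{\pm1\}^n$ and vanishes at the columns of $X$ vanishes on all of $\{\pm1\}^n$.*

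*Proof of Theorem 1 from Theorem 4.* Existence is preserved when observations are added, so take $n=p+1$. If $f$ has degree at most 2 on $\{\pm1\}^p$, then $F(z_0,z)=f(z_0z)$ agrees on $\{\pm1\}^n$ with a quadratic form. Let $s_i$ be independent uniform signs, and let $X$ have columns $(s_i,s_ix_i)$. If $f$ vanishes on the sample, then $F$ vanishes at these columns. Since $P_J$ is even, the columns have the same law as $(s_i,x_i)$.

By the Hubbard–Stratonovich identity, $P_J$ is a mixture of product measures with means $\tanh h_j$. Here $h=J^{1/2}g$, and $g$ has density proportional to $e^{-|g|^2/2}\prod_j\cosh h_j$. This density is even and $(1-\beta)$-strongly log-concave. So $h_j$ is subgaussian with variance proxy $J_{jj}/(1-\beta)=O(1/n)$.

Condition on the $n$ latent vectors. By a union bound and Chebyshev's inequality, the hypotheses of Theorem 4 then hold with probability $1-O(1/n)$. Apply $(\star)$. ∎

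Put $R=X/\sqrt n$. Its rows $r_1,\dots,r_n$ are independent unit vectors. Write $m_j=(m_{ji})_i$, so that $|m_j|\le L$. The standard net bound gives a constant $K$ with
$$\mathbb P(\|R\|>K)\le e^{-5n}.\tag{1}$$
Also, with probability $1-O(1/n)$,
$$\|R^{-1}\|\le n^2,\qquad \max_{j\ne k}|\langle r_j,r_k\rangle|\le n^{-1/3}.\tag{2}$$
The second bound is Hoeffding's inequality. The first follows from [14, Theorem 1.1]: a matrix with independent, uniformly anti-concentrated entries and $\mathbb E\|X\|_F^2=O(n^2)$ satisfies $\mathbb P(s_{\min}(X)\le\epsilon/\sqrt n)\le C\epsilon+2e^{-cn}$.

The $j$th row of $X$ has characteristic function $\chi_j(v)=\prod_i(\cos v_i+\mathrm im_{ji}\sin v_i)$. Each factor has squared modulus $1-(1-m_{ji}^2)\sin^2v_i$, so
$$|\chi_j(v)|\le\exp\big(-\operatorname{dist}(v,\pi\mathbb Z^n)^2/6\big).\tag{3}$$

## 3. A weight concentrated near the cube

Let $\sigma$ be the uniform probability measure on $S=\{y\in\mathbb R^n:|y|^2=n\}$. Set
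$$\eta=n^{-10},\qquad\tau=n^{-20},\qquad T=n^{1/10}/\tau,\qquad a\in\{1-\eta,1+\eta\}.$$
Everything below holds for both values of $a$.

Fix a smooth even probability density $\zeta$ supported in $[-1,1]$, with $\zeta\le0.505$. Define
$$\varphi(t)=\frac1{2\tau\kappa}\Big[\zeta\Big(\frac{t-a}\tau\Big)+\zeta\Big(\frac{t+a}\tau\Big)\Big],$$
where $\kappa$ is chosen so that $\int\varphi(\langle r,y\rangle)\,d\sigma(y)=1$ for unit vectors $r$. The density of $\langle r,y\rangle$ is proportional to $(1-t^2/n)^{(n-3)/2}$, so
$$\kappa=(2\pi e)^{-1/2}(1+O(1/n)).$$

We have $\varphi(t)=\int e^{\mathrm ist}\hat\varphi(s)\,ds$, where $\hat\varphi$ is real, even and $O(1)$. Since $\zeta$ is smooth, $\int|\hat\varphi|\le\text{poly}$, and $\int_{|s|>T}|\hat\varphi|$ is negligible.

Put
$$\varphi_j(y)=\varphi(\langle r_j,y\rangle),\qquad u_j=\varphi_j-1,\qquad W=\prod_{j=1}^n\varphi_j.$$
The weight $W$ vanishes outside the sets
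$$S_z=\{y\in S:|Ry-az|_\infty\le\tau\},\qquad z\in\{\pm1\}^n.$$

### Classification of pairs

Call $y\in S$ *regular* if
$$|y|_\infty\le L,\qquad\Big|\sum_iy_i^4-3n\Big|\le L^5\sqrt n,\qquad\max_j|\langle m_j,y\rangle|\le L^2.$$
The other points have negligible $\sigma$-measure. To see this, write $y=\sqrt n\,g/|g|$ with $g$ Gaussian and use the tail bounds for Gaussian polynomials of degree at most four.

Fix a constant $\delta\in(0,1)$ so small that a Hamming ball of radius $2K^2\delta n$ has at most $e^{n/12}$ points. For a pair of regular points put $q=\langle y,y'\rangle/n$. Call the pair *close* if $|q|>1-\delta$. If it is not close, then $v=(sy+ty')/\sqrt n$ satisfies
$$|v|^2=s^2+t^2+2qst\ge\delta(s^2+t^2),\qquad|v|_\infty\le CL|v|/\sqrt n.\tag{4}$$

A pair of regular points that is not close is *resonant* if its span contains a *witness*. A witness is a vector $v$ with
$$L<|v|\le2T,\qquad\operatorname{dist}(v,\pi\mathbb Z^n)\le L.$$
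The remaining pairs of regular points are *generic*. Every witness has $|v|\ge n^{1/3}$, because otherwise (4) shows that its nearest lattice point is $0$.

**Lemma 5.**

*(i) The resonant pairs have negligible $\sigma\otimes\sigma$-measure.*

*(ii) The probability that $\|R\|\le K$ and some resonant pair has $W(y)W(y')>0$ is at most $n^{-n/10}$.*

*Proof.* (i) Realize $y,y'$ as multiples of independent Gaussian vectors $g,g'$. Outside a negligible event, the matrix $(g,g')/\sqrt n$ has singular values in $[1/2,2]$. Write a witness as $(sg+tg')/\sqrt n$ and round $s,t$ to integers. The resulting vector is within $L+2$ of $\pi\mathbb Z^n$, and $n^{1/3}/4\le|(s,t)|\le5T$.

Fix such integers. The coordinates of the vector are independent Gaussians with standard deviation at least $n^{-1/6}/4$. Each lies within $n^{-1/3}$ of $\pi\mathbb Z$ with probability $O(n^{-1/6})$, and at least half of them must do so. This has probability at most $2^n(Cn^{-1/6})^{n/2}$. There are polynomially many pairs $(s,t)$.

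(ii) We adapt the least common denominator argument of Rudelson and Vershynin [17]. Call $v\in\mathbb R^n$ *primitive* if $n^{1/3}\le|v|\le2T$, if $\operatorname{dist}(v,\pi\mathbb Z^n)\le L$, and if $\operatorname{dist}(\lambda v,\pi\mathbb Z^n)>L$ for all $L/|v|<\lambda<1$. The shortest witness on a ray is primitive.

Fix a primitive $v$. By Esseen's inequality and (3), $(Xv)_j$ lies in a given unit interval with probability at most
$$C\int_{-1}^1|\chi_j(\lambda v)|\,d\lambda\le CL/|v|.$$
For $\rho\ge1$, a ball of radius $\rho\sqrt n$ is covered by $(C\rho)^n$ unit cubes. Hence, for every $w\in\mathbb R^n$,
$$\mathbb P(|Xv-w|\le\rho\sqrt n)\le(C\rho L/|v|)^n.\tag{5}$$

Let $D\le2T$ run over the numbers $2^\ell n^{1/3}$ with $\ell\ge0$. For each lattice point within $L$ of a primitive vector of norm in $[D,2D)$, fix one such vector as its representative. At scale $D$ there are at most $(C(1+D/\sqrt n))^n$ representatives.

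Suppose that $\|R\|\le K$ and that $y\in S_z$, $y'\in S_{z'}$ have a primitive witness $v=(sy+ty')/\sqrt n$. By (4), $|s|,|t|\le CT$. Since $Xv=R(sy+ty')$,
$$|Xv-a(sz+tz')|_\infty\le CT\tau=Cn^{1/10}.$$
Some representative $v_0$ has $|v-v_0|\le2L$. Rounding $as,at$ to integers $s_0,t_0$ gives
$$|Xv_0-s_0z-t_0z'|\le Cn^{1/10}\sqrt n.$$
By (5) and a union bound over $v_0,s_0,t_0,z,z'$, this has probability at most
$$\sum_D\text{poly}\cdot4^n\Big(C\big(1+D/\sqrt n\big)\frac{n^{1/10}L}{D}\Big)^n\le\big(CLn^{1/10-1/3}\big)^n\le n^{-n/10}.\qquad∎$$

## 4. The second moment

**Lemma 6.** *There is a constant $C_0\ge2$ such that every generic pair satisfies*
$$\mathbb E\,W(y)W(y')\le e^{L^{C_0}}(1-q^2)^{-n/2}e^{-nq^2/18}.$$

*Proof.* With $v=(sy+ty')/\sqrt n$,
$$\mathbb E\,\varphi_j(y)\varphi_j(y')=\iint\chi_j(v)\hat\varphi(s)\hat\varphi(t)\,ds\,dt.$$
The pair has no witness. So (3) and the decay of $\hat\varphi$ show that the region $|v|>L$ contributes negligibly.

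On $|v|\le L$ we have $|s|,|t|=O(L)$ and $|v|_\infty=\tilde O(n^{-1/2})$. A sign with mean $m$ has variance $1-m^2$, third and fifth cumulants $O(|m|)$, and fourth cumulant $-2+O(m^2)$. Taylor expansion therefore gives
$$\chi_j(v)=\exp\Big(-\tfrac12|v|^2+\mathrm i\langle m_j,v\rangle+Q_j(s,t)+\tilde O(n^{-2})\Big),\tag{6}$$
where
$$Q_j=\sum_i\Big(\tfrac12m_{ji}^2v_i^2+\tfrac{\mathrm i}3m_{ji}(1-m_{ji}^2)v_i^3-\tfrac1{12}v_i^4\Big).$$
As a polynomial in $(s,t)$, $Q_j$ has degree at most 4 and coefficients $\tilde O(1/n)$. By regularity, the linear form $\langle m_j,v\rangle$ has coefficients $\tilde O(n^{-1/2})$.

In particular, $\operatorname{Re}\chi_j(v)=e^{-|v|^2/2}(1+\tilde O(1/n))$. Let $G,G'$ be standard Gaussians with correlation $q$. Evaluating their joint density at $(\pm1,\pm1)$ gives
$$\mathbb E\,\varphi_j(y)\varphi_j(y')=\mathbb E\,\varphi(G)\varphi(G')+\tilde O(1/n)=\frac{\psi(q)}{\sqrt{1-q^2}}+\tilde O(1/n),$$
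where
$$\psi(q)=\tfrac12\big(e^{q/(1+q)}+e^{-q/(1-q)}\big)=e^{-q^2/(1-q^2)}\cosh\frac q{1-q^2}.$$

The rows are independent and $\psi\ge1/2$, so it remains to show that $\psi(q)\le e^{-q^2/18}$. For $|q|\le2/3$, the bound $\cosh x\le e^{x^2/2}$ gives
$$\log\psi(q)\le-\frac{q^2(1-2q^2)}{2(1-q^2)^2}\le-\frac{q^2}{18}.$$
For $2/3\le|q|<1$, we have $\psi(q)\le(e^{1/2}+e^{-2})/2<0.9<e^{-1/18}$. ∎

Call a pair *typical* if it is generic and $|q|\le L^{C_0}/\sqrt n$. By Lemma 5(i), the non-typical pairs in $S\times S$ have negligible measure $\epsilon_0$. Define
$$\Omega=\big\{y:\ \sigma\{y':(y,y')\text{ is not typical}\}\le\sqrt{\epsilon_0}\big\}.$$
Then $\sigma(\Omega^c)\le\sqrt{\epsilon_0}$. Every point of $\Omega$ belongs to a typical pair, and so is regular. The random measure used in the proof is
$$d\nu=1_\Omega W\,d\sigma,\qquad Z=\nu(S).$$

**Lemma 7.** *Uniformly in $j$, we have $\mathbb E\,u_j(y)u_j(y')=\tilde O(n^{-2})$ for typical pairs, and $\mathbb E\,u_j(y)=\tilde O(n^{-3/2})$ for $y\in\Omega$.*

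*Proof.* Write $\varphi(t)-1=\int e^{\mathrm ist}\mu(ds)$, where $\mu$ is $\hat\varphi(s)\,ds$ minus the unit mass at $0$. Let $M_k=\int s^ke^{-s^2/2}\mu(ds)$. In terms of Hermite polynomials,
$$\mathrm i^kM_k=\mathbb E\big[\mathrm{He}_k(G)(\varphi(G)-1)\big].$$
Thus $M_k=O(1)$ for each fixed $k$. Moreover $M_0=O(1/n)$, $M_1=M_3=0$, and $M_2=O(\eta)$ because $\mathrm{He}_2(\pm1)=0$. So
$$M_k=O(1/n)\quad\text{for }k\le3.\tag{7}$$

We have $\mathbb E\,u_j(y)u_j(y')=\iint\chi_j(v)\mu(ds)\mu(dt)$, and again only $|v|\le L$ matters. Put $P=-qst+\mathrm i\langle m_j,v\rangle$. For a typical pair, $P$ has coefficients $\tilde O(n^{-1/2})$ and degree at most one in each of $s$ and $t$. By (6),
$$\chi_j(v)=e^{-(s^2+t^2)/2}\Big[\sum_{k=0}^3\frac{P^k}{k!}+(1+P)Q_j+\tilde O(n^{-2})\Big].\tag{8}$$
Up to a negligible error, a monomial $s^kt^l$ in the bracket integrates to $M_kM_l$.

In the first sum, the coefficients are $O(1)$ and $k,l\le3$. In $(1+P)Q_j$, the coefficients are $\tilde O(1/n)$ and $k+l\le6$, so $\min(k,l)\le3$. By (7), every term contributes $\tilde O(n^{-2})$.

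For the second claim, set $t=0$ in (8) and integrate against $\mu(ds)$. By (7) and regularity,
$$\mathbb E\,u_j(y)=M_0-\frac{M_4}{12n^2}\sum_iy_i^4+\tilde O(n^{-3/2})=M_0-\frac{M_4}{4n}+\tilde O(n^{-3/2})$$
on $\Omega$. But $\int u_j\,d\sigma=0$, $|u_j|\le\text{poly}$, and $\sigma(\Omega^c)$ is negligible. So the constant $M_0-M_4/(4n)$ is itself $\tilde O(n^{-3/2})$. ∎

**Lemma 8.** *We have $\mathbb EZ^2=O(1)$. The expected $\nu\otimes\nu$-measure of the non-typical pairs is negligible.*

*Proof.* We first bound $Z_*=\max_z\nu(S_z)$, estimating a determinant row by row as in Tao and Vu [19].

Choose orthonormal vectors $e_1,\dots,e_n$ successively, so that $e_j$ depends only on $r_1,\dots,r_j$ and $r_j\in\operatorname{span}(e_1,\dots,e_j)$. Put $d_j=|\langle r_j,e_j\rangle|$.

The set $\{\lambda y:y\in S_z,\ 1\le\lambda\le1+\tau/n\}$ has volume at least $\sigma(S_z)(2\pi e)^{n/2}/\text{poly}$. It lies in
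$$\{y:|y|\le2\sqrt n,\ |Ry-az|_\infty\le\tau(1+2/n)\}.$$
Since $R$ is triangular in the basis $(e_j)$, this last set has volume at most $C(2\tau)^n\Pi$, where
$$\Pi=\prod_j\min(1/d_j,\,n/\tau).$$
Together with $W\le(0.505/(2\tau\kappa))^n$, this gives $Z_*\le\text{poly}\cdot0.505^n\,\Pi$.

Given the earlier rows, $\sqrt n\,d_j$ is the length of the projection of row $j$ of $X$ onto a fixed subspace of dimension $k=n-j+1$. The mean of this row has length at most $L$. For $k\ge L^3$, the Hanson–Wright inequality therefore shows that $nd_j^2\le0.99k$ has conditional probability at most $2e^{-ck}$.

Hence the $j$th factor of $\Pi$ has conditional fourth moment at most $(n/(0.98k))^2$ when $k\ge L^3$. The other factors have product $e^{o(n)}$. So $\mathbb E\Pi^4\le e^{o(n)}(e/0.98)^{2n}$. Since $0.505\sqrt{e/0.98}<e^{-1/6}$ and $Z\le2^nZ_*$,
$$\|Z_*\|_{L^4}\le e^{-n/6},\qquad\|Z\|_{L^4}\le2^n.\tag{9}$$

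Now split $\Omega\times\Omega$ into four classes.

*Resonant pairs.* By (1) and Lemma 5(ii), they have zero $\nu\otimes\nu$-measure outside an event of probability at most $e^{-4n}$. By Cauchy–Schwarz and (9), that event contributes at most $4^ne^{-2n}$ to $\mathbb EZ^2$. This is negligible. We include $\{\|R\|>K\}$ in that event.

*Generic pairs that are not typical.* The density of $q$ is $O(\sqrt n)(1-q^2)^{(n-3)/2}$. By Lemma 6, these pairs contribute at most $\text{poly}\cdot\exp(L^{C_0}-L^{2C_0}/18)$, which is negligible.

*Typical pairs.* By Lemma 7, $\mathbb E\,W(y)W(y')=1+o(1)$. They contribute $O(1)$.

*Close pairs.* Suppose $\|R\|\le K$, $y\in S_z$, $y'\in S_{z'}$ and $|q|>1-\delta$. Then $|R(y\mp y')|^2\le2K^2\delta n$ for one choice of sign. So $z'$ is within Hamming distance $2K^2\delta n$ of $\pm z$. The close pairs therefore have measure at most $2e^{n/12}Z_*Z$. By (9), the expectation of this is at most $2e^{-n/12}\|Z\|_{L^2}$.

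Adding the four bounds gives $\mathbb EZ^2\le O(1)+2e^{-n/12}\|Z\|_{L^2}$. Thus $\mathbb EZ^2=O(1)$, and the close pairs also contribute negligibly. ∎

Expand $W=\prod_j(1+u_j)=\sum_{k\ge0}W_k$, where
$$W_k=\sum_{|I|=k}\prod_{j\in I}u_j.$$
For $\ell\in\{1,2\}$, define the remainder $V_\ell=1_\Omega W-\sum_{k\le\ell}W_k$.

**Proposition 9.** *For each fixed integer $d\ge0$,*
$$\mathbb E\,\Big\|\int y^{\otimes d}\,V_\ell(y)\,d\sigma(y)\Big\|_F^2=\tilde O\big(n^{d/2-\ell-1}\big).$$

*Proof.* The squared norm equals
$$\iint\langle y,y'\rangle^d\,V_\ell(y)V_\ell(y')\,d\sigma(y)\,d\sigma(y').$$
Let $\mathcal T$ be the set of typical pairs in $\Omega\times\Omega$. The integral outside $\mathcal T$ has absolute value at most $\text{poly}\cdot(\nu+\sigma)^{\otimes2}(\mathcal T^c)$. This has negligible expectation, by Lemma 8 and the bounds
$$\sigma^{\otimes2}(\mathcal T^c)\le3\sqrt{\epsilon_0},\qquad(\nu\otimes\sigma)(\mathcal T^c)\le2\sqrt{\epsilon_0}\,Z.$$

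On $\mathcal T$, we have $V_\ell=\sum_{k>\ell}W_k$ at both points, and $\langle y,y'\rangle=\tilde O(\sqrt n)$. By Lemma 7, there is $\epsilon=\tilde O(n^{-1/2})$ such that
$$|\mathbb Eu_j(y)|,\ |\mathbb Eu_j(y')|\le\epsilon/n,\qquad|\mathbb Eu_j(y)u_j(y')|\le\epsilon^2/n.$$
There are at most $n^{k+l-s}/s!$ pairs of index sets of sizes $k$ and $l$ that share $s$ elements. Since the rows are independent,
$$|\mathbb E\,W_k(y)W_l(y')|\le\sum_s\frac{n^{k+l-s}}{s!}\Big(\frac{\epsilon^2}n\Big)^s\Big(\frac\epsilon n\Big)^{k+l-2s}\le e\,\epsilon^{k+l}.$$
Summing over $k,l>\ell$ gives $\mathbb E\,V_\ell(y)V_\ell(y')=\tilde O(n^{-\ell-1})$ on $\mathcal T$. ∎

## 5. Proof of Theorem 4

By Proposition 9 and Markov's inequality, the following event has probability $1-O(n^{-1/100})$. We have $\|R\|\le K$, the bounds (2) hold, and for both values of $a$,
$$\Big\|\int y^{\otimes d}V_\ell\,d\sigma\Big\|_F\le n^{d/4-(\ell+1)/2+0.01}\qquad(\ell=1,2;\ d\le14).\tag{10}$$
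The rest of the argument is deterministic on this event. Since $\int W_1\,d\sigma=0$, the case $\ell=1$, $d=0$ gives $Z=1+o(1)$.

**Lemma 10.** *Let $A$ be symmetric, with $\|A\|_F=1$, $\operatorname{tr}A=0$ and $r_j^TAr_j=0$ for all $j$. Put $f(y)=y^TAy$. Uniformly in $A$,*
$$\int f\,d\nu=O(n^{-0.49}),\qquad\int f^2\,d\nu=2+o(1),\qquad\int f^7\,d\nu=O(n^{2.01}).$$

*Proof.* **First moment.** Let $B$ be any traceless symmetric matrix with $\|B\|_F\le1$. Then $\int y^TBy\,d\sigma=0$. Given $\langle r_j,y\rangle=t$, the conditional mean of $y^TBy$ is
$$(r_j^TBr_j)\,\frac{n(t^2-1)}{n-1}.$$
This is $O(\eta)$ on the support of $\varphi$. Hence $\int y^TBy\,W_1\,d\sigma=O(n\eta)$. Now (10) with $\ell=1$, $d=2$ gives
$$\int y^TBy\,d\nu=O(n^{-0.49}).\tag{11}$$
Take $B=A$.

**Seventh moment.** Let $I$ be a set of at most two indices, and let $U$ be the span of the corresponding rows. By (2), the measure $\prod_{j\in I}\varphi_j\,d\sigma$ has mass $O(1)$. On its support, the projection $w$ of $y$ onto $U$ has length $O(1)$.

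Given $w$, the vector $y-w$ is uniform on a sphere of radius at most $\sqrt n$ in $U^\perp$. The compression of $A$ to $U^\perp$ has Frobenius norm at most 1 and trace at most 2 in absolute value. Comparison with Gaussian linear and quadratic forms shows that the conditional mean of $f^8$ is $O(1)$. So
$$\int|f|^7\prod_{j\in I}\varphi_j\,d\sigma=O(1).$$
The function $1+W_1+W_2$ is a signed sum of $O(n^2)$ such products. Also $f^7=\langle A^{\otimes7},y^{\otimes14}\rangle$. Apply (10) with $\ell=2$, $d=14$.

**Second moment.** Direct differentiation shows that
$$h(y)=f(y)^2-\frac4{n+4}|y|^2|Ay|^2+\frac2{(n+2)(n+4)}|y|^4$$
is harmonic. By (11) with $B=A^2-I/n$, we have $\int|Ay|^2d\nu=1+o(1)$. Therefore
$$\int f^2d\nu=\int h\,d\nu+2+o(1).$$
The polynomial $h$ is represented by a 4-tensor of Frobenius norm at most 2, and $\int h\,d\sigma=0$. By (10) with $\ell=2$, $d=4$, it remains to prove
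$$\int h\,(W_1+W_2)\,d\sigma=o(1).\tag{12}$$

Let $U$ be spanned by one or two rows. Put $N=\dim U^\perp$ and $H_U=\sup\{|h(w)|:w\in U,\ |w|\le1\}$. We use the mean value formula for polynomials on a sphere, together with $\Delta_{U^\perp}h=-\Delta_Uh$. It shows that the conditional mean of $h$, given the projection $w$ onto $U$, is
$$h(w)-\frac{n-|w|^2}{2N}\Delta_Uh(w)+\frac{(n-|w|^2)^2}{8N(N+2)}\Delta_U^2h(w).\tag{13}$$
By (2), this is a polynomial of degree at most 4 in the relevant coordinates $\langle r_j,y\rangle$, with coefficients $O(H_U)$.

Write $H_j$ and $H_{jk}$ for $H_U$ in the one-row and two-row cases. Because $r_j^TAr_j=0$,
$$H_j\le C\Big(\frac{|Ar_j|^2}n+\frac1{n^2}\Big),\qquad H_{jk}\le C\Big((r_j^TAr_k)^2+\frac{|Ar_j|^2+|Ar_k|^2}n+\frac1{n^2}\Big).$$
We have $\|AR^T\|_F\le K$ and $\|RAR^T\|_F\le K^2$. So $\sum_jH_j=O(1/n)$ and $\sum_{j<k}H_{jk}=O(1)$. The first bound gives $\int hW_1\,d\sigma=O(1/n)$.

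For $W_2$, put $s=\langle r_j,y\rangle$ and $t=\langle r_k,y\rangle$. Consider the four measures $\sigma$, $\varphi_j\sigma$, $\varphi_k\sigma$ and $\varphi_j\varphi_k\sigma$. Since $|\langle r_j,r_k\rangle|\le n^{-1/3}$, the moments of $(s,t)$ under each of them converge, uniformly in $j\ne k$, to those of an independent pair. In the limit, a coordinate weighted by $\varphi$ is a uniform sign $\xi$, and an unweighted coordinate is a standard Gaussian $G$. Thus
$$\int s^bt^c\,u_ju_k\,d\sigma\longrightarrow(\mathbb E\xi^b-\mathbb EG^b)(\mathbb E\xi^c-\mathbb EG^c).$$
The limit is zero when $b+c\le4$. By (13), $\int hW_2\,d\sigma=o(1)\sum_{j<k}H_{jk}=o(1)$. This proves (12). ∎

*Completion of the proof.* Let $F(z)=z^T\Theta z$, with $\Theta$ symmetric, be nonnegative on the cube and zero at the columns of $X$. Then $R^T\Theta R$ has zero diagonal, and hence zero trace. Write
$$R^T\Theta R=A+\lambda I+\sum_j\lambda_jr_jr_j^T,$$
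where $A$ is orthogonal to $I$ and to every $r_jr_j^T$. Taking traces gives $\sum_j\lambda_j=-n\lambda$. For a vertex $z$ put $y_z=R^{-1}z$. Since $\langle r_j,y_z\rangle^2=1$,
$$F(z)=y_z^TAy_z+\lambda(|y_z|^2-n).\tag{14}$$

Use the measure $\nu$ with $a=1+\eta$ if $\lambda\ge0$, and with $a=1-\eta$ otherwise. If $y\in S_z$, then
$$|y-ay_z|\le\|R^{-1}\|\tau\sqrt n\le n^{-17}.$$
Hence $|y-y_z|\le n^{-9}$, and $|y_z|^2-n$ is nonzero with the sign of $1-a$. So whenever $S_z\ne\emptyset$, the last term of (14) is nonpositive, and it is negative unless $\lambda=0$.

Suppose $A=0$. Some $S_z$ is nonempty because $Z>0$. Then $F(z)\ge0$ forces $\lambda=0$, and $F$ vanishes on the cube.

Suppose $A\ne0$, and rescale so that $\|A\|_F=1$. By (14), $y_z^TAy_z\ge0$ whenever $S_z\neq\emptyset$. So $\bar f(y)=y^TAy+n^{-8}$ is nonnegative $\nu$-almost everywhere. Since $|y^TAy|\le n$, the three estimates of Lemma 10 also hold for $\bar f$. Hölder's inequality gives
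$$2+o(1)=\int\bar f^{\,2}d\nu\le\Big(\int\bar f\,d\nu\Big)^{5/6}\Big(\int\bar f^{\,7}d\nu\Big)^{1/6}=O\big(n^{(-2.45+2.01)/6}\big)=o(1).$$
This is a contradiction. Theorems 4 and 1 follow. ∎

## 6. Proof of Theorem 2

We compare each observation with its neighbours in one coordinate, as in Besag's pseudolikelihood [3].

First we claim that a nonzero sum of functions, each depending on at most $k$ variables, is nonzero with probability at least $\lambda^k$. This is clear for a constant function. Otherwise, take the last variable on which the function depends. For some two levels of that variable, the difference of the function at those levels is a nonzero sum of functions of at most $k-1$ earlier variables. Where this difference is nonzero, the function is nonzero at one of the two levels. The claim follows by induction on $k$.

Now let $f\in\mathcal L$ be nonzero, nonnegative and zero on the sample. Expand it in the usual basis of products of indicators of non-baseline levels. Let $j$ be the last variable that occurs. Put $g(x)=f(x)-f(x^+)$, where $x^+$ is obtained by shifting the level of variable $j$ cyclically. Then $g\le0$ on the sample. Also, $g$ lies in a fixed linear space $\mathcal G_j$ of dimension at most $D$.

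By the claim, with probability at least $\lambda^{k-1}$ the earlier variables take values at which $f$ is nonconstant in variable $j$. In that case $g$ is positive at some level, because its sum over the levels is zero. Hence $\mathbb P(g>0)\ge\lambda^k$.

The sets $\{g>0\}$ with $g\in\mathcal G_j$ form a class of VC dimension at most $D$. The $\epsilon$-net theorem [4] states that $C\epsilon^{-1}(D\log(2/\epsilon)+\log(1/\alpha'))$ independent points meet every set of probability at least $\epsilon$ in such a class, except with probability $\alpha'$. Take $\epsilon=\lambda^k$ and $\alpha'=\alpha/p$, and use a union bound over $j$. ∎

## 7. Proof of Theorem 3

The existence statement is Theorem 2 with $\lambda=1/2$ and $D=O(p^{k-1})$.

For nonexistence, it suffices to take $n=\lfloor c\,p^{k-1}/(\log p)^k\rfloor$. We construct a polynomial of degree $k$ that is maximized at every observation. The exponent $k-1$ is familiar from higher-order associative memories, where the patterns need only be locally stable [15]. The interpolation with random signs is borrowed from compressed sensing [6].

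Notation in this section is independent of Sections 2–5, and $C$ depends only on $k$. We choose a small $\delta=\delta(k)$, then a small $c_1$, then a large $C_1$, and finally a small $c$.

**Setup.** Use only $k$ disjoint blocks of $b=\lfloor p/k\rfloor$ variables, and write $x=(x^1,\dots,x^k)$. Put
$$m_i^s(x)=\frac{\langle x^s,x_i^s\rangle}b,\qquad K_i(x)=\prod_{s=1}^km_i^s(x),\qquad G_{il}=K_i(x_l).$$
Let $t=\lfloor c_1p/\log p\rfloor$ and $\mu=C_1\sqrt{\log p/p}$, with $\mu^2t\ge8$. With probability tending to one, the following hold.

- **(a)** $|m_i^s(x_l)|\le\mu$ for all $s$ and all $i\ne l$.
- **(b)** For all $s$ and $w\in\mathbb R^b$, we have $\sum_{i\in I}\langle w,x_i^s\rangle^2\le(1+\delta)b|w|^2$ whenever $|I|\le kt$. Also $\sum_{i\le n}\langle w,x_i^s\rangle^2\le Cn|w|^2$.
- **(c)** $\|G-I\|\le p^{-1/3}$.

By Hoeffding's inequality, (a) fails with probability at most $p^{-k}$. Property (b) consists of the standard restricted isometry and norm bounds for sign matrices [20].

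For (c), note that $G$ is the normalized Gram matrix of the vectors $x_i^1\otimes\dots\otimes x_i^k$. These are independent, isotropic and of constant length. For such vectors, [20, Theorem 5.62] gives
$$\mathbb E\|G-I\|\le C\Big(\log n\cdot\mathbb E\max_i\sum_{l\ne i}G_{il}^2\Big)^{1/2}.$$
By (a), the right side is $O(\sqrt{\log p/p})$, and Markov's inequality gives (c).

By (b), if $|w|^2\le4b$, then fewer than $t$ indices $i$ satisfy $|\langle w,x_i^s\rangle|>\mu b$.

Condition on a sample satisfying (a)–(c). Take independent uniform signs $\varepsilon_i$, and set
$$\theta=G^{-1}\varepsilon,\qquad F=\sum_i\theta_iK_i.$$
Then $F(x_i)=\varepsilon_i$. Multiplying the first block of each $x_i$ by $\varepsilon_i$ produces another uniform sample, on which $F=1$. Also $F$ has mean zero on the cube. So it suffices to show $|F|\le1$, since then $1-F$ violates $(\star)$ for the new sample.

By Hoeffding's inequality and (c), $|\theta-\varepsilon|_\infty\le\delta$ with high probability. For each fixed vector $\xi$,
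$$\mathbb P\big(|\langle\theta,\xi\rangle|>\rho|\xi|\big)\le2e^{-\rho^2/8}.\tag{15}$$

**Points far from the sample.** Let $I(x)=\{i:\max_s|m_i^s(x)|>\mu\}$, so that $|I(x)|\le kt$. Apply (15) with $\rho=4\sqrt p$ and take a union bound over $x$. With high probability, for every $x$, the indices outside $I(x)$ contribute at most $4\sqrt{pn}\,\mu^k\le\delta$ to $|F(x)|$.

By (b) and the inequality of arithmetic and geometric means, $\sum_{i\in I(x)}|K_i(x)|^{2/k}\le1+\delta$. Since $1-2/k\ge1/3$,
$$|F(x)|\le\delta+(1+\delta)^2\max_i|K_i(x)|^{1/3}.$$
Thus $|F(x)|\le1$ unless $|K_l(x)|\ge1-9\delta$ for some $l$.

**Points near the sample.** Changing the sign of a block does not change $|F|$. So we may assume that $m_l^s(x)\ge1-9\delta$ for every $s$, and that $x\ne x_l$. The Hamming distance $d$ from $x$ to $x_l$ then satisfies $1\le d\le5k\delta b$, and
$$\frac{2d}{kb}\le1-K_l(x)\le9\delta.\tag{16}$$

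For $i\ne l$, put $\xi_i=K_i(x)-K_i(x_l)$ and $e_i=\max_s|m_i^s(x)-m_i^s(x_l)|$. Then $e_i\le2d/b$. By (a), $|\xi_i|\le ke_i(\mu+e_i)^{k-1}$.

At most $kt$ indices have $e_i>\mu$. By (b), they satisfy $\sum e_i^2\le8d/b$. Since $k\ge3$, their contribution to $\sum|\theta_i\xi_i|$ is at most $C(d/b)^2\le C\delta d/b$.

By (b), the other indices satisfy $\sum\xi_i^2\le C\mu^{2k-2}nd/b^2$. There are at most $p^{kd}$ pairs $(l,x)$ at distance $d$. Apply (15) with $\rho=4\sqrt{kd\log p}$ and take a union bound over $l,x,d$. With high probability, these indices always contribute at most
$$C\frac db\sqrt{n\mu^{2k-2}\log p}\le\delta\frac db$$
to $|\sum\theta_i\xi_i|$. Therefore
$$\big|\varepsilon_lF(x)-1+\varepsilon_l\theta_l(1-K_l(x))\big|\le C\delta\,d/b.$$
For small $\delta$, (16) now gives $0<\varepsilon_lF(x)<1$. ∎

## 8. What remains open

The exact threshold is proved here only for the sampling distributions of Theorem 1. Theorem 2 gives its order of magnitude much more generally.

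The proof of (9) rests on the numerical fact $\log2>1/2$. Heuristically, the covariance ellipsoid through $p+1$ observations contains about $2^pe^{-p/2}$ other vertices of the cube. This suggests that the threshold exceeds $p+1$ for independent biased variables whose entropy is below $1/2$ nat. I have not proved this. The logarithmic gap in Theorem 3 also remains.

## References

1. B. Aubin, W. Perkins, L. Zdeborová. Storage capacity in symmetric binary perceptrons. *J. Phys. A* 52 (2019).
2. O. Barndorff-Nielsen. *Information and Exponential Families in Statistical Theory.* Wiley, 1978.
3. J. Besag. Statistical analysis of non-lattice data. *The Statistician* 24 (1975).
4. A. Blumer, A. Ehrenfeucht, D. Haussler, M. Warmuth. Learnability and the Vapnik–Chervonenkis dimension. *J. ACM* 36 (1989).
5. K. Bogdan, M. Bosy, T. Skalski. Maximum likelihood estimation for discrete exponential families and random graphs. arXiv:1911.13143.
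6. E. Candès, J. Romberg. Sparsity and incoherence in compressive sampling. *Inverse Problems* 23 (2007).
7. E. Candès, P. Sur. The phase transition for the existence of the maximum likelihood estimate in high-dimensional logistic regression. *Ann. Statist.* 48 (2020).
8. T. Cover. Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition. *IEEE Trans. Electron. Comput.* 14 (1965).
9. D. Eck, C. Geyer. Computationally efficient likelihood inference in exponential families when the maximum likelihood estimator does not exist. arXiv:1803.11240.
10. S. Fienberg, A. Rinaldo. Maximum likelihood estimation in log-linear models. *Ann. Statist.* 40 (2012).
11. C. Geyer. Likelihood inference in exponential families and directions of recession. *Electron. J. Stat.* 3 (2009).
12. S. Haberman. *The Analysis of Frequency Data.* University of Chicago Press, 1974.
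13. J. Kahn, J. Komlós, E. Szemerédi. On the probability that a random ±1-matrix is singular. *J. Amer. Math. Soc.* 8 (1995).
14. G. Livshyts, K. Tikhomirov, R. Vershynin. The smallest singular value of inhomogeneous square random matrices. *Ann. Probab.* 49 (2021).
15. C. Newman. Memory capacity in neural network models: rigorous lower bounds. *Neural Networks* 1 (1988).
16. A. Odlyzko. On subspaces spanned by random selections of ±1 vectors. *J. Combin. Theory Ser. A* 47 (1988).
17. M. Rudelson, R. Vershynin. The Littlewood–Offord problem and invertibility of random matrices. *Adv. Math.* 218 (2008).
18. T. Skalski, T. Stroiński. Level sets and maximum likelihood estimation for the Ising model. arXiv:2511.20925.
19. T. Tao, V. Vu. On random ±1 matrices: singularity and determinant. *Random Structures Algorithms* 28 (2006).
20. R. Vershynin. Introduction to the non-asymptotic analysis of random matrices. arXiv:1011.3027.
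21. N. Wang, J. Rauh, H. Massam. Approximating faces of marginal polytopes in discrete hierarchical models. *Ann. Statist.* 47 (2019).
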